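\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{frontmatter}

\title{A fractional missing factor in Hoeffding's inequality for supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the power of $n$ that is missing from the exponential tail bound for supermartingales whose differences have conditional laws in an arbitrary compact convex class. For independent summands the missing factor is $n^{-1/2}$. For supermartingales it is $n^{-\gamma+o(1)}$ at almost every level, where $\gamma$ is given by an explicit formula and can take any value in $[0,1/2]$. We deduce bounds that are optimal up to constant factors for conditionally sub-Gaussian differences and for differences of bounded range.
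\end{abstract}

\begin{keyword} Concentration inequalities; Hoeffding's inequality; Azuma's inequality; Bahadur--Rao theorem; missing factor; supermartingales
\vspace{0.3cm}
\MSC Primary 60G42 \sep 60F10; secondary 60E15 \sep 93E20
\end{keyword}

\end{frontmatter}

\section{Introduction}

Consider independent centered random variables $\xi_1,\dots,\xi_n$ with $\xi_i\le1$ and $\EE\xi_i^2\le b$, and write $X_k=\xi_1+\dots+\xi_k$. Hoeffding (1963, \cite{Ho63}) proved that, for $0<t<1$,
\begin{equation}\label{Ho}
\PP(X_n\ge nt)\le\Big\{\Big(1+\frac tb\Big)^{-\frac{t+b}{1+b}}(1-t)^{-\frac{1-t}{1+b}}\Big\}^n .
\end{equation}
Martingale inequalities of the same kind go back to Hoeffding himself, Azuma (1967, \cite{A67}), Freedman (1975, \cite{F75}) and McDiarmid (1989, \cite{M89}). Fan, Grama and Liu (2012, \cite{FGL}) showed that (\ref{Ho}) holds unchanged for the running maximum of a supermartingale, even if only the sum of the conditional variances is bounded by $nb$.

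One scheme lies behind such bounds. Suppose that the conditional law of each $\xi_i$ given the past belongs to a class $\cP$, and put
\begin{equation}\label{Lam}
\Lambda(\lambda)=\sup_{\mu\in\cP}\log\int e^{\lambda u}\mu(du),\qquad I(t)=\sup_{\lambda\ge0}\{\lambda t-\Lambda(\lambda)\}.
\end{equation}
Then $e^{\lambda X_k-k\Lambda(\lambda)}$ is a supermartingale. When $\Lambda\ge0$, this gives
\begin{equation}\label{Ch}
\PP\Big(\max_{1\le k\le n}X_k\ge nt\Big)\le e^{-nI(t)} .
\end{equation}
The right side of (\ref{Ch}) does not distinguish supermartingales from sums of independent variables. It is natural to ask whether the true tails do.

For independent and identically distributed summands, Bahadur and Ranga Rao (1960, \cite{BR60}) showed that the tail is smaller than the exponential bound by a factor of order $n^{-1/2}$. Talagrand (1995, \cite{T95}) inserted this missing factor in Hoeffding's inequalities; see also \cite{FGL15}. Bentkus (2004, \cite{Be04}) and Pinelis (2006, \cite{P06}) obtained it for martingales and supermartingales with $\xi_i\le1$ and bounded conditional variances; see \cite{Be07,P14,K24} for related results. Thus, under the hypotheses of (\ref{Ho}), dependence costs only a constant factor. The proofs use a special feature of these hypotheses: one law is extremal for a family of test functions much richer than the exponentials. For a general class we know only of results on the exponential rate, such as those of \cite{BHLP} in the setting of hypothesis testing.

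This paper determines the missing factor for a general class. We prove (see Theorem \ref{th1}) that, for almost every $t$,
\begin{equation}\label{main}
\sup\PP(X_n\ge nt)=n^{-\gamma(t)+o(1)}e^{-nI(t)},\qquad \gamma(t)=\tfrac12\,\sigma^2(t)\,I''(t).
\end{equation}
The supremum is over all supermartingales with conditional laws in $\cP$, and $\sigma^2(t)$ is the least variance of the conjugate law of an extremizer in (\ref{Lam}). Under mild regularity, $n^{o(1)}$ can be replaced by a bounded factor. For independent summands the exponent is always $1/2$, whereas $\gamma(t)$ is often smaller. In those cases dependence costs a power of $n$.

This happens under the most common hypothesis of all. If the differences satisfy $\EE(e^{\lambda\xi_i}|\cF_{i-1})\le e^{\lambda^2/2}$ for all real $\lambda$, then (see Corollary \ref{co1}) for all $n\ge1$ and $x>0$,
\begin{equation}\label{sg}
\PP\Big(\max_{1\le k\le n}X_k\ge x\Big)\le C\Big(1+\frac{x^2}{n}\Big)^{-\frac{a}{2\sinh a}}\exp\Big\{-\frac{x^2}{2n}\Big\},
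\end{equation}
where $a>0$ solves $2a\tanh(a/2)=(x/n)^2$. The constant $C$ is absolute, and up to this constant the bound is attained for every $n$ and $x$.

For the lower bounds we use Cram\'er's conjugate measures, as in \cite{GH00,FGL}, but both the conjugate parameter and the law are chosen afresh at each step. Updating the parameter is familiar from dynamic importance sampling \cite{DW04}. For the upper bounds we add a concave term to the exponent of the usual supermartingale. In both cases the step taken when $m$ steps remain contributes $\gamma/m$ to the exponent. A similar harmonic sum gives the logarithmic loss in the on-line knapsack problem \cite{L98}. Fractional powers also occur in the local behaviour of martingales with controlled variance \cite{GPZ,AZ}, for a different reason, and one can be read off from the explicit solution of a continuous-time portfolio problem \cite{Br99}.

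Section \ref{sec2} contains the statements. The theorems are proved in Section \ref{sec3} and the corollaries in Section \ref{sec4}.

\section{Main Results}\label{sec2}

Let $\cP$ be a set of probability laws on $\mathbb R$. An adapted sequence $(\xi_i,\cF_i)_{i=1,\dots,n}$ is \emph{governed by} $\cP$ if the conditional law of each $\xi_i$ given $\cF_{i-1}$ lies in $\cP$ almost surely. Define
\[
U_n(x)=\sup\PP(X_n\ge x),\qquad U_n^*(x)=\sup\PP\Big(\max_{1\le k\le n}X_k\ge x\Big),
\]
the suprema being over all such sequences on all filtered probability spaces. Let $V_n(x)$ be the supremum of $\PP(X_n\ge x)$ over independent $\xi_i$ with laws in $\cP$. Clearly $V_n\le U_n\le U_n^*$. With $\Lambda$ and $I$ as in (\ref{Lam}), our standing assumption is the following.

\medskip
\noindent\textbf{(A)} \emph{The class $\cP$ is convex and weakly compact. Its members have mean at most $0$, and at least one is centered and nondegenerate. The number $\lambda_*=\sup\{\lambda\ge0:\Lambda(\lambda)<\infty\}$ is positive, possibly infinite.}
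\medskip

For $\mu\in\cP$ and $0<\lambda<\lambda_*$, put
\[
L_\mu(\lambda)=\log\int e^{\lambda u}\mu(du),\qquad \Delta_\mu(\lambda)=\Lambda(\lambda)-L_\mu(\lambda).
\]
The \emph{conjugate law} $\mu^\lambda(du)=e^{\lambda u-L_\mu(\lambda)}\mu(du)$ has mean $L_\mu'(\lambda)$ and variance $L_\mu''(\lambda)$. We call $\mu$ \emph{extremal at} $\lambda$ if $\Delta_\mu(\lambda)=0$. Let $t_*$ be the limit of the right derivative of $\Lambda$ as $\lambda\uparrow\lambda_*$. By Lemma \ref{lem1} below, $I$ is continuously differentiable on $(0,t_*)$, and for $t$ in this interval we may define
\begin{equation}\label{sig}
\sigma^2(t)=\min\big\{L_\mu''(\lambda):\ \mu\text{ is extremal at }\lambda,\ L_\mu'(\lambda)=t\big\},\qquad\lambda=I'(t).
\end{equation}
Call $t$ \emph{regular} if $I''(t)$ exists and $\sigma^2$ is approximately continuous at $t$. Since $I'$ is monotone and $\sigma^2$ is measurable, almost every $t\in(0,t_*)$ is regular.

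\begin{thm}\label{th1}
Assume \emph{(A)}, let $t\in(0,t_*)$ be regular, and put $\gamma(t)=\frac12\sigma^2(t)I''(t)$. Then $0\le\gamma(t)\le\frac12$ and, as $n\to\infty$,
\begin{equation}\label{res1}
U_n(nt)=n^{-\gamma(t)+o(1)}e^{-nI(t)} .
\end{equation}
The same formula holds for $U_n^*(nt)$.
\end{thm}

The independent case is different. Below, $f\asymp g$ means that $f/g$ is bounded above and below by positive constants.

\begin{remark}\label{rem1}
Under \emph{(A)}, for every $t\in(0,t_*)$ we have $V_n(nt)\asymp n^{-1/2}e^{-nI(t)}$. Hence, at every regular $t$,
\begin{equation}\label{price}
U_n(nt)/V_n(nt)=n^{\frac12-\gamma(t)+o(1)} .
\end{equation}
\end{remark}

By (\ref{price}), a comparison $U_n\le CV_n$ of Bentkus's type can hold for $\cP$ only if $\sigma^2I''=1$ almost everywhere. For the class of laws on $(-\infty,1]$ with mean at most $0$ and second moment at most $b$, the bound (\ref{Ch}) is (\ref{Ho}). There the extremal law is unique and does not depend on $\lambda$, so $\gamma=1/2$, in agreement with \cite{Be04}. In general, when $I''(t)>0$,
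\[
\gamma(t)=\frac{L_\mu''(\lambda)}{2\Lambda''(\lambda)},
\]
where $\mu$ attains the minimum in (\ref{sig}). So the exponent compares the curvature of one cumulant function with that of the envelope of all of them.

The next theorem removes the term $o(1)$.

\begin{thm}\label{th2}
Assume \emph{(A)} and let $t\in(0,t_*)$. Suppose that one of the following holds in a neighbourhood $N$ of $t$.
\begin{enumerate}
\item[(i)] The function $I$ is affine on $N$.
\item[(ii)] The functions $I''$ and $\sigma^2$ are positive and H\"older continuous on $N$, and there are $C,\alpha>0$ such that, for all $\mu\in\cP$ and $r\in N$,
\begin{equation}\label{loj}
L_\mu''(I'(r))\ge\sigma^2(r)-C\,\Delta_\mu(I'(r))^{\alpha}.
\end{equation}
\end{enumerate}
Then, with constants independent of $n$,
\begin{equation}\label{res2}
U_n(nt)\asymp U_n^*(nt)\asymp n^{-\gamma(t)}e^{-nI(t)} .
\end{equation}
\end{thm}

Case (i) occurs whenever two laws are extremal at the same $\lambda$ with different conjugate means. For $t$ between these means $\gamma(t)=0$, and no factor at all is missing from (\ref{Ch}).

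For the classical hypotheses the bounds can be made uniform in the level. We begin with sub-Gaussian differences.

\begin{corollary}\label{co1}
Let $\cP$ be the class of laws with $\int e^{\lambda u}\mu(du)\le e^{\lambda^2/2}$ for all real $\lambda$. For $t>0$, define $a>0$ and $\gamma(t)$ by
\begin{equation}\label{adef}
2a\tanh\frac a2=t^2,\qquad\gamma(t)=\frac{a}{2\sinh a}.
\end{equation}
Then, with absolute constants, for all $n\ge1$ and $x>0$,
\[
U_n(x)\asymp U_n^*(x)\asymp\Big(1+\frac{x^2}n\Big)^{-\gamma(x/n)}\exp\Big\{-\frac{x^2}{2n}\Big\}.
\]
\end{corollary}

Here $\gamma$ decreases from $1/2$ to $0$, with $\gamma(1)\approx0.42$, $\gamma(2)\approx0.22$ and $\gamma(3)\approx0.05$. The standard normal law is extremal at every $\lambda$, yet it gives the wrong power of $n$ at every fixed $t$. The right power comes from the two-point laws of Kearns and Saul \cite{KS98}.

Our second example is the hypothesis of the Azuma--Hoeffding inequality in the form used in \cite{M89}. Its rate function was found by Rio \cite{R13}.

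\begin{corollary}\label{co2}
Let $\cP$ be the class of centered laws carried by some interval of length $1$. For $\lambda>0$, put
\[
p=p(\lambda)=\frac1\lambda-\frac1{e^\lambda-1},\qquad q=\frac{pe^\lambda}{1-p+pe^\lambda}.
\]
For $0<t<1$, choose $\lambda$ so that $q-p=t$, and set
\[
\gamma(t)=\frac12\cdot\frac{q(1-q)}{q(1-q)+\lambda^2p'(\lambda)^2}<\frac12 .
\]
Then $I(t)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}$. For any $t_0<1$, all $n\ge1$ and $0<x\le t_0n$,
\[
U_n(x)\asymp U_n^*(x)\asymp\Big(1+\frac{x^2}n\Big)^{-\gamma(x/n)}e^{-nI(x/n)},
\]
with constants depending only on $t_0$.
\end{corollary}

For analytic families, the conditions of Theorem \ref{th2} need no checking.

\begin{corollary}\label{co3}
Let $\Theta\subset\mathbb R^d$ be a finite union of compact cubes, and let $\cP$ consist of all mixtures of a weakly continuous family $(\mu_z)_{z\in\Theta}$. Assume \emph{(A)}, and suppose that $L_{\mu_z}(\lambda)$ is real analytic in $(z,\lambda)$ in a neighbourhood of $\Theta\times(0,\lambda_*)$. Then (\ref{res2}) holds for all $t$ outside a locally finite subset of $(0,t_*)$.
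\end{corollary}

Three points are left open. We do not know whether the ratio of the two sides of (\ref{res2}) converges. We do not find the exponent at irregular levels. Finally, our constraints act on each step separately, so cumulative constraints like the one in \cite{FGL} are not covered.

\section{Proof of Theorems}\label{sec3}

We start with the facts used in the definition (\ref{sig}).

\begin{lemma}\label{lem1}
Assume \emph{(A)}.
\begin{enumerate}
\item[(a)] $L_\mu(\lambda)$ and its derivatives in $\lambda$ are continuous on $\cP\times(0,\lambda_*)$.
\item[(b)] The laws extremal at $\lambda\in(0,\lambda_*)$ are nondegenerate, and their conjugate means fill the subdifferential $\partial\Lambda(\lambda)$.
\item[(c)] $I$ is continuously differentiable on $(0,t_*)$, and $I'$ takes values in $(0,\lambda_*)$. The function $\sigma^2$ is well defined, positive and lower semicontinuous.
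\end{enumerate}
\end{lemma}

\textbf{Proof.} The functions $u^je^{\lambda u}$ are bounded on $(-\infty,0]$ and uniformly integrable over $\cP$, locally uniformly in $\lambda$. This gives (a), and extremal laws exist by compactness.

Since $\cP$ contains a centered nondegenerate law, $\Lambda(\lambda)>0$. A point mass in $\cP$ has $L_\mu(\lambda)\le0$, so it is not extremal. If $\mu$ is extremal at $\lambda$, then $L_\mu$ touches $\Lambda$ from below, so $L_\mu'(\lambda)\in\partial\Lambda(\lambda)$. The endpoints of $\partial\Lambda(\lambda)$ are attained by weak limits of laws extremal at $\lambda'$, as $\lambda'\uparrow\lambda$ and as $\lambda'\downarrow\lambda$. Mixtures of these two limits give the other points. This proves (b).

By (b), $\Lambda$ is touched from below at each point by a strictly convex function, so it is strictly convex. As $\lambda\downarrow0$, the continuous functions $\mu\mapsto L_\mu(\lambda)/\lambda$ decrease to the mean of $\mu$. By compactness, $\Lambda(\lambda)/\lambda\to0$. Hence each $t\in(0,t_*)$ lies in $\partial\Lambda(\lambda)$ for exactly one $\lambda\in(0,\lambda_*)$, and $I'(t)=\lambda$. The assertions on $\sigma^2$ follow from (a), (b) and compactness. \hfill\qed

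\medskip
The next two lemmas are quantitative and do not use the convexity of $\cP$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)\ge1$. It satisfies $\omega(u)\ge u$ on $[0,1]$ and $\omega(cu)\le\max(1,c)\,\omega(u)$. Put
\[
\Omega(\tau)=1+\int_1^\tau\omega(w^{-1/4})\,\frac{dw}w,\qquad\tau\ge1 .
\]
Then $\Omega(\tau)=o(\log\tau)$ as $\tau\to\infty$, and $\Omega$ is bounded when $\omega(u)=Cu^\alpha$ with $0<\alpha\le1$.

In both lemmas we fix $t\in(0,t_*)$, $\lambda=I'(t)$, a number $K\ge1$, a modulus $\omega$, and $\delta\in(0,1]$ with $\delta\le\lambda/2$ and $\lambda+\delta<\lambda_*$. The letters $c$, $C$ and $\tau_0$ denote positive constants depending only on $K$ and $\omega$, with $\tau_0$ large. The index $m$ counts the steps that remain. We write
\[
m_0=\lceil\tau_0/\delta^2\rceil,\qquad u_m=(m\delta^2)^{-1/4},\qquad\omega_m=\omega(u_m).
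\]
Comparison with an integral gives
\begin{equation}\label{sum}
\sum_{m=m_0}^n\omega_m/m\le C\,\Omega(n\delta^2).
\end{equation}

\begin{lemma}\label{lem2}
Suppose that $\cP$ contains the point mass at $0$. Let $K^{-1}\le D\le K$ and $0\le\sigma^2\le K$. Assume that, for all $|\theta|\le\delta$,
\begin{equation}\label{U1}
\Lambda(\lambda+\theta)\le\Lambda(\lambda)+t\theta+\tfrac12\big(D+\omega(|\theta|/\delta)\big)\theta^2,
\end{equation}
and that every $\mu\in\cP$ with $\Delta:=\Delta_\mu(\lambda+\theta)\le\delta^2$ satisfies
\begin{equation}\label{U2}
L_\mu''(\lambda+\theta)\ge\sigma^2-\omega\Big(\frac{|\theta|+\sqrt\Delta}{\delta}\Big),\qquad\int(u-t)^4\mu^{\lambda+\theta}(du)\le K .
\end{equation}
Then, for $n\delta^2\ge1$,
\[
U_n^*(nt)\le\exp\Big\{-nI(t)-\frac{\sigma^2}{2D}\log(n\delta^2)+C\,\Omega(n\delta^2)\Big\}.
\]
\end{lemma}

\textbf{Proof.} A sequence stopped when $X_k$ first reaches $nt$ is still governed by $\cP$, so it is enough to bound $\PP(X_n\ge nt)$. For $n\le m_0$ the claim follows from (\ref{Ch}). Let $n>m_0$, and take $\tau_0$ so large that $\omega_m\le D/2$ for $m\ge m_0$. Define
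\[
v_{m_0}=Dm_0,\qquad v_{m+1}=v_m+D+2\omega_m,\qquad\delta_m=\delta u_m,
\]
so that $Dm\le v_m\le2Dm$. Put
\[
\psi_m(y)=\max_{|\theta|\le\delta_m}\big(\theta y-\tfrac12v_m\theta^2\big).
\]
We claim that, if $\xi$ has law $\mu\in\cP$, then for all real $y$ and $m\ge m_0$,
\begin{equation}\label{step}
\EE\,e^{\lambda\xi-\Lambda(\lambda)-\psi_m(y+\xi-t)}\le e^{-\psi_{m+1}(y)-g_m},\qquad g_m=\frac{\sigma^2-C\omega_m}{2v_m}.
\end{equation}

Let $\theta$ attain the maximum in $\psi_{m+1}(y)$. As $|\theta|\le\delta_{m+1}\le\delta_m$, we can write
\[
\psi_m(y+\xi-t)=\theta(y+\xi-t)-\tfrac12v_m\theta^2+\rho(\xi),\qquad\rho\ge0 .
\]
Put $\nu=\mu^{\lambda-\theta}$ and $\Delta=\Delta_\mu(\lambda-\theta)$. By (\ref{U1}) and the definition of $v_{m+1}$, the left side of (\ref{step}) is at most
\begin{equation}\label{three}
\exp\big\{-\psi_{m+1}(y)-\tfrac12\omega_m\theta^2-\Delta\big\}\,\EE_\nu e^{-\rho(\xi)} .
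\end{equation}
If $|\theta|\ge\delta_m/2$, then for large $\tau_0$,
\[
\tfrac12\omega_m\theta^2\ge\frac{\delta^2u_m^3}8=\frac{(m\delta^2)^{1/4}}{8m}\ge\frac{K^2}{2m}\ge\frac{\sigma^2}{2v_m},
\]
and (\ref{step}) follows. It also follows if $\Delta\ge\sigma^2/(2v_m)$.

In the remaining case, $|\theta|<\delta_m/2<\delta_{m+1}$, so $y=v_{m+1}\theta$. Moreover, $\Delta\le K^2/(2m)\le\delta^2u_m^2$ for large $\tau_0$. Put $\zeta=\xi-t+(v_{m+1}-v_m)\theta$ and $T=v_m\delta_m/2$. Using the points $\theta+h$ with $|h|\le\delta_m/2$ in the definition of $\psi_m$, we find
\[
\rho(\xi)\ge\max_{|h|\le\delta_m/2}\big(h\zeta-\tfrac12v_mh^2\big)\ge\frac{\min(\zeta^2,T^2)}{2v_m}.
\]
By (\ref{U2}), $\EE_\nu\zeta^2\ge\sigma^2-2\omega_m$ and $\EE_\nu\zeta^4\le C$. The inequalities $e^{-w}\le1-w+w^2/2$ for $w\ge0$ and $\min(\zeta^2,T^2)\ge\zeta^2-\zeta^4/T^2$ now give
\[
\EE_\nu e^{-\rho(\xi)}\le1-\frac1{2v_m}\Big(\sigma^2-2\omega_m-\frac C{T^2}-\frac C{v_m}\Big).
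\]
Since $\delta\le1$, both $1/T^2$ and $1/v_m$ are at most $Cu_m\le C\omega_m$. With (\ref{three}), this proves (\ref{step}).

Put $Y_k=X_k-kt$. By (\ref{step}), the process
\[
Z_k=\exp\Big\{\lambda X_k-k\Lambda(\lambda)-\psi_{n-k}(Y_k)+\sum_{m=n-k}^{n-1}g_m\Big\},\qquad0\le k\le n-m_0,
\]
is a supermartingale with $Z_0=1$. Now take $k=n-m_0$, and let $\theta$ attain the maximum in $\psi_{m_0}(Y_k)$, so that $\theta Y_k\ge\psi_{m_0}(Y_k)$. We apply the exponential bound with parameter $\lambda-\theta$ to the last $m_0$ steps. By (\ref{U1}) and $m_0\delta^2\le\tau_0+1$,
\begin{align*}
\PP(X_n\ge nt\,|\,\cF_k)&\le\exp\{(\lambda-\theta)(Y_k-m_0t)+m_0\Lambda(\lambda-\theta)\}\\
&\le C\exp\{\lambda Y_k-\psi_{m_0}(Y_k)-m_0I(t)\}\\
&=CZ_k\exp\Big\{-nI(t)-\sum_{m=m_0}^{n-1}g_m\Big\}.
\end{align*}
Finally, $1/v_m\ge1/(Dm)-Cm^{-2}\sum_{m_0\le j<m}\omega_j$. Summing over $m$ and using (\ref{sum}), we get
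\[
\sum_{m=m_0}^{n-1}g_m\ge\frac{\sigma^2}{2D}\log(n\delta^2)-C\,\Omega(n\delta^2).
\]
The lemma follows on taking expectations. \hfill\qed

\begin{lemma}\label{lem3}
Let $H,\sigma^2\in[0,K]$. Assume that for $|s|\le\delta$ there are $\mu_s\in\cP$ and $\lambda_s\in(0,\lambda_*)$, Borel in $s$, with the following properties. The law $\nu_s=\mu_s^{\lambda_s}$ has mean $t+s$ and fourth central moment at most $K$, and
\begin{gather}
H\,L_{\mu_s}''(\lambda_s)\le H\sigma^2+\omega(|s|/\delta),\qquad|\lambda_s-\lambda-Hs|\le|s|\,\omega(|s|/\delta),\label{L1}\\
\lambda_s(t+s)-L_{\mu_s}(\lambda_s)\le I(t)+\lambda s+\tfrac12\big(H+\omega(|s|/\delta)\big)s^2 .\label{L2}
\end{gather}
Let $\kappa>0$ be such that for $|s|\le\delta/2$ there is a law in $\cP$, Borel in $s$, for which $m_0$ independent copies satisfy
\begin{equation}\label{L3}
\PP\big(X_{m_0}\ge m_0(t+s)\big)\ge\kappa\,e^{-m_0(I(t)+\lambda s)} .
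\end{equation}
Then, for $n\ge m_0$,
\[
U_n(nt)\ge\kappa\exp\Big\{-nI(t)-\tfrac12H\sigma^2\log(n\delta^2)-C\,\Omega(n\delta^2)\Big\}.
\]
One may always take $\kappa=e^{-C(1+\lambda/\delta)}$.
\end{lemma}

\textbf{Proof.} When $m$ steps remain, they must have average at least $t+S_m$, where
\[
S_m=\frac{nt-X_{n-m}}m-t,\qquad S_n=0 .
\]
For $m=n,\dots,m_0+1$, we give the next difference the conditional law $\mu_{S_m}$, as long as $|S_m|\le\delta/2$. For the last $m_0$ steps we use the law in (\ref{L3}) with $s=S_{m_0}$. If $|S_m|>\delta/2$ for some $m\ge m_0$, we abandon the attempt and use a fixed law from then on. Let $G$ be the event that this does not happen.

Let $\QQ$ be the conjugate measure, under which $\mu_{S_m}$ is replaced by $\nu_{S_m}$. Put $\eta_m=\xi_{n-m+1}-t-S_m$. Then
\begin{equation}\label{rec}
S_{m-1}=S_m-\frac{\eta_m}{m-1}.
\end{equation}
Once the attempt is abandoned, we freeze $S_m$, set $\eta_m=0$, and omit the corresponding terms from the sums below. Under $\QQ$, the sequence $S_n,S_{n-1},\dots,S_{m_0}$ is a martingale. Burkholder's and Minkowski's inequalities give
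\begin{equation}\label{mom}
\EE_\QQ S_m^4\le C/m^2 .
\end{equation}
By Kolmogorov's inequality, $\QQ(G^c)\le C/(m_0\delta^2)\le1/4$ for large $\tau_0$.

Write $w_m=\omega(|S_m|/\delta)$ and $e_m=\lambda_{S_m}-\lambda-HS_m$. By (\ref{L2}), the step taken when $m$ steps remain contributes to $\log(d\QQ/d\PP)$ at most
\[
I(t)+\lambda(S_m+\eta_m)+H\big(\tfrac12S_m^2+S_m\eta_m\big)+\tfrac12w_mS_m^2+e_m\eta_m .
\]
By (\ref{rec}),
\begin{align*}
S_m+\eta_m&=mS_m-(m-1)S_{m-1},\\
S_m^2+2S_m\eta_m&=mS_m^2-(m-1)S_{m-1}^2+\frac{\eta_m^2}{m-1}.
\end{align*}
We sum over $m_0<m\le n$ and use the first inequality in (\ref{L1}). On $G$, this gives
\begin{equation}\label{path}
\log\frac{d\QQ}{d\PP}+m_0\big(I(t)+\lambda S_{m_0}\big)\le nI(t)+\frac{H\sigma^2}2\sum_m\frac1{m-1}+R_1+R_2+R_3,
\end{equation}
where
\[
R_1=\sum_m\frac{w_m}2\Big(\frac1{m-1}+S_m^2\Big),\qquad R_2=\sum_me_m\eta_m,
\]
\[
R_3=\frac H2\sum_m\frac{\eta_m^2-\EE_\QQ(\eta_m^2|\cF_{n-m})}{m-1}.
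\]
Since $\omega$ is a modulus, $w_m\le(1+\sqrt m\,|S_m|)\,\omega_m$. Also $|e_m|\le|S_m|w_m$. The sums $R_2$ and $R_3$ have orthogonal terms, so (\ref{sum}) and (\ref{mom}) yield
\[
\EE_\QQ R_1\le C\,\Omega(n\delta^2),\qquad\EE_\QQ R_2^2\le C\,\Omega(n\delta^2),\qquad\EE_\QQ R_3^2\le C .
\]
By Markov's inequality, there is an event $G'\subset G$ in $\cF_{n-m_0}$, with $\QQ(G')\ge1/2$, on which $R_1+R_2+R_3\le C\,\Omega(n\delta^2)$. By (\ref{L3}),
\[
\PP(X_n\ge nt)\ge\kappa\,\EE_\QQ\Big[\frac{d\PP}{d\QQ}\,e^{-m_0(I(t)+\lambda S_{m_0})}\mathbf 1_{G'}\Big].
\]
The stated bound follows from (\ref{path}), because $\sum_m1/(m-1)\le1+\log(n\delta^2)$.

For the last assertion, use the law $\mu_\delta$ in (\ref{L3}) for every $s$. Under independent copies of $\nu_\delta$, Chebyshev's inequality shows that the event $|X_{m_0}-m_0(t+\delta)|\le m_0\delta/2$ has probability at least $1/2$, for large $\tau_0$. On this event $X_{m_0}\ge m_0(t+s)$. By (\ref{L1}) and (\ref{L2}), the log-likelihood ratio there is at most $m_0I(t)+Cm_0\delta(\lambda+\delta)$. As $m_0\delta^2\le\tau_0+1$, we obtain (\ref{L3}). \hfill\qed

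\vspace{0.3cm}
\textbf{Proof of Theorem \ref{th1}.} Put $\lambda=I'(t)$, $H=I''(t)$ and $\sigma^2=\sigma^2(t)$. Fix a small $\delta$. By Lemma \ref{lem1}, all the fourth moments that occur are bounded. A bounded error term that tends to $0$ with its argument is dominated by a modulus. It is therefore enough to check the hypotheses of Lemmas \ref{lem2} and \ref{lem3} with errors $o(1)$ in place of $\omega$.

\emph{Upper bound.} If $H=0$, use (\ref{Ch}). Let $H>0$ and $D=1/H$. Inverting the relation $I'(t+s)=\lambda+Hs+o(s)$ and integrating, we get
\[
\Lambda(\lambda+\theta)=\Lambda(\lambda)+t\theta+\tfrac12D\theta^2+o(\theta^2).
\]
This is (\ref{U1}). It also shows that every law $\mu$ extremal at $\lambda$ has conjugate mean $t$, and hence
\[
\sigma^2\le L_\mu''(\lambda)\le D .
\]
In particular $\gamma(t)\le1/2$. Add the point mass at $0$ to $\cP$. This changes neither $\Lambda$ nor the extremal laws. Suppose that $\theta_j\to0$ and $\Delta_{\mu_j}(\lambda+\theta_j)\to0$. Every weak limit point of $(\mu_j)$ is then extremal at $\lambda$, so $\liminf L_{\mu_j}''(\lambda+\theta_j)\ge\sigma^2$. This is (\ref{U2}). Lemma \ref{lem2} gives $U_n^*(nt)\le n^{-\gamma(t)+o(1)}e^{-nI(t)}$.

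\emph{Lower bound.} If $H=0$, take $\lambda_s=I'(t+s)$, and let $\mu_s$ be extremal at $\lambda_s$ with conjugate mean $t+s$. The left side of (\ref{L2}) is then $I(t+s)$, so (\ref{L1}) and (\ref{L2}) hold.

Let $H>0$. By approximate continuity, we can associate with each small $s$ a point $s'$ such that $s'-s=o(s)$ and $\sigma^2(t+s')\to\sigma^2$ as $s\to0$; for $s=0$ take $s'=0$. Let $\mu_s$ attain the minimum in (\ref{sig}) at $t+s'$, and put $\lambda'=I'(t+s')=\lambda+Hs+o(s)$. By Lemma \ref{lem1}(a), for small $s$ we have $L_{\mu_s}''\ge\sigma^2/2$ in a fixed neighbourhood of $\lambda$. So the equation $L_{\mu_s}'(\lambda_s)=t+s$ has a solution $\lambda_s=\lambda'+O(|s-s'|)$, and (\ref{L1}) holds. Using the convexity first of $L_{\mu_s}$ and then of $I$, we find
\begin{align*}
\lambda_s(t+s)-L_{\mu_s}(\lambda_s)&\le I(t+s')+\lambda_s(s-s')\\
&\le I(t+s)+(\lambda_s-\lambda')(s-s')=I(t+s)+o(s^2).
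\end{align*}
This gives (\ref{L2}).

In both cases, once $\omega$ and $K$ are fixed, the admissible triples $(s,\mu_s,\lambda_s)$ with $\lambda_s$ in a small closed interval around $\lambda$ form a compact set. Hence the choice can be made Borel in $s$. Lemma \ref{lem3} gives $U_n(nt)\ge n^{-\gamma(t)+o(1)}e^{-nI(t)}$. \hfill\qed

\vspace{0.3cm}
\textbf{Proof of Remark \ref{remark-placeholder}.}\label{remark-placeholder-proof}
\end{document}
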